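# On finite groups acting on acyclic 3- and 4-manifolds: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guazzi, Mecchia and Zimmermann proved that a finite group acting faithfully and smoothly on an acyclic manifold of dimension $n=3$ or $4$ embeds in ${\rm O}(n)$. Their proof rests on the classification theorems of Gorenstein–Walter and Gorenstein–Harada for finite simple groups. We give a short proof which uses only classical fixed point theorems and elementary group theory. The classification theorems are replaced by the counting equation for the finite rotation groups.

## 1. Introduction

Throughout, groups are finite, and actions are faithful and either smooth or locally linear. A manifold is *acyclic* if it has the integral homology of a point; it may be noncompact and may have boundary.

A group which fixes a point of a connected $n$-manifold embeds in ${\rm O}(n)$. On an acyclic manifold a fixed point need not exist: the alternating group $\mathbb A_5$ acts without one on the punctured Poincaré homology sphere. Nevertheless the following result holds. It is Theorem 1 of [GMZ], and it settles the smooth case of Problem 11 in [E].

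**Theorem 1** (Guazzi–Mecchia–Zimmermann). *Let $G$ be a finite group acting on an acyclic $n$-manifold, where $n=3$ or $4$. Then $G$ embeds in ${\rm O}(n)$, and it embeds in ${\rm SO}(n)$ if the action preserves orientation. If $G$ is nonabelian and simple, then $G\cong\mathbb A_5$.*

The difficulty lies in the groups with no nontrivial abelian normal subgroup, since Smith theory gives them no fixed point. In dimension three, [GMZ] treats them with the Gorenstein–Walter classification of the simple groups with dihedral Sylow 2-subgroups. In dimension four it uses the Gorenstein–Harada classification of the simple groups of sectional 2-rank at most four, and eliminates the groups on that list family by family. The argument for $\mathbb R^4$ in [KSu, Section 3] (see also [KSc]) inspects the list of all finite simple groups. The analogue for continuous actions on $\mathbb R^3$ in [KSu] uses the odd order theorem and a classification theorem of Suzuki.

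The proof given here uses none of these results, and no character theory or transfer. We partition the nontrivial elements of the group and count them. The outcome is the equation

$$\sum_i\Big(1-\frac1{m_i}\Big)=2-\frac2{|G|},$$

which forces $|G|\le 60$.

The equation and its solution are classical: they come from the enumeration of the finite rotation groups by Jordan and Klein (see [Kl]). Counting conjugates of subgroups which have index at most two in their normalizers is also the method of Dickson's theorem on the subgroups of ${\rm PSL}(2,q)$ (see [Su, Chapter 3, §6]). The use of the dihedral group generated by two involutions is familiar from Brauer and Fowler [BF]. Lemma 1 below is a variant of [GMZ, Lemma 3], which we prove again, and the last step through ${\rm Aut}(\mathbb A_5)$ also follows [GMZ]. What is new is the partition which makes the classical count apply, in particular in dimension four.

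Section 2 contains three lemmas. They give the 3-dimensional case almost at once, in Section 3. Section 4 constructs the partition in dimension four. The separate results of [GMZ] on 5-manifolds are neither used nor reproved.

## 2. Preliminary results

Let $G$ act on an acyclic $n$-manifold $X$. Passing to the interior, we assume that $X$ has no boundary. Since $X$ is connected and orientable, the orientation-preserving elements form a subgroup $G^+$ of index at most two. We write $G_x$ for the stabilizer of a point $x$, and $N(g)$ for the normalizer in $G$ of the cyclic group $\langle g\rangle$.

We use the following standard facts.

**(a)** Near $x$, the action of $G_x$ is equivalent to a faithful orthogonal action on $\mathbb R^n$. Thus $G_x\subset{\rm O}(n)$, with $G_x\cap G^+\subset {\rm SO}(n)$, and fixed point sets of subgroups are submanifolds without boundary ([B, IV.1 and VI.2]).

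**(b)** The fixed point set of a $p$-subgroup has the mod $p$ homology of a point, so it is nonempty and connected (Smith theory, [B, III.5 and III.7]). It is also orientable. For $p=2$ this follows from its homology, and for odd $p$ it is [B, Theorem IV.2.1].

**(c)** A finite group of homeomorphisms of $\mathbb R$ or $\mathbb R^2$ fixes a point. On $\mathbb R$, such a group is trivial or generated by a decreasing involution. For $\mathbb R^2$, we use Kerékjártó's theorem that a finite group of homeomorphisms of $S^2$ is conjugate into ${\rm O}(3)$ (see [Ko, Théorème 1.2]); a group which fixes $\infty$ therefore fixes a second point.

**(d)** Subgroups of ${\rm SO}(3)$ of odd order are cyclic. The only nonsolvable group of order at most 60 is $\mathbb A_5$, and its automorphism group is the symmetric group $\mathbb S_5$.

**Lemma 1.** *Let $G$ act on an acyclic 3- or 4-manifold. If $G^+$ has a nontrivial abelian normal subgroup, then $G$ fixes a point. In particular, for any action on such a manifold and any $g\ne1$ in $G^+$, the group $N(g)$ fixes a point.*

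*Proof.* For some prime $p$, the largest normal $p$-subgroup $P$ of $G^+$ is nontrivial. It is normal in $G$, so $G$ leaves its fixed point set $F$ invariant. A nontrivial element of ${\rm SO}(3)$ or ${\rm SO}(4)$ fixes a subspace of dimension at most two, so $\dim F\le2$.

By (b), $F$ is connected and orientable, with the mod $p$ homology of a point. Hence it is a point, a line or a noncompact surface. In the last case $\pi_1(F)$ is free and $H_1(F;\mathbb Z_p)=0$, so $F$ is simply connected and is a plane. By (c), $G$ fixes a point of $F$. ∎

**Lemma 2.** *Let $g\neq1$ be an element of a group $G$ such that $N(g)$ embeds in ${\rm SO}(3)$. Then $g$ lies in a unique maximal cyclic subgroup $T$ of $G$, and $|N_G(T):T|\le2$.*

*Proof.* Regard $N(g)$ as a group of rotations. It preserves the axis of $g$, and its rotations about this axis form a cyclic subgroup $T$ of index at most two. Any cyclic subgroup of $G$ containing $g$ lies in $N(g)$ and has the same axis as $g$, so it lies in $T$. Finally $N_G(T)\subset N(g)$, because $\langle g\rangle$ is characteristic in $T$. ∎

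Call a subset $B$ of $G$ a *block* if $B=A\setminus A_0$ for subgroups $A_0\subsetneq A$ such that $A$ has nontrivial center and is a subgroup of index at most two in the normalizer $N_G(B)=\{g\in G: gBg^{-1}=B\}$.

**Lemma 3.** *Let $G\ne1$ be a group with no nontrivial abelian normal subgroup. If $G\setminus\{1\}$ has a conjugation-invariant partition into blocks, then $G\cong\mathbb A_5$.*

*Proof.* For a block $B=A\setminus A_0$ of the partition, put $m=|A:A_0|$ and $e=|N_G(B):A|\in\{1,2\}$. The subgroup $A$ is not normal in $G$, since otherwise its center would be normal too. So $|G:A|>2$, and hence

$$2\le m<|G|/2.$$

The number of elements in the union of the conjugates of $B$ is

$$\frac{|G|\,|B|}{|N_G(B)|}=\frac{|G|}{e}\Big(1-\frac1m\Big).$$

For each conjugacy class of blocks in the partition, list $m$ once if $e=2$ and twice if $e=1$. Let $m_1\le\dots\le m_r$ be the resulting list. The blocks contain $|G|-1$ elements in all, so

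$$\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)=2-\frac2{|G|}.$$

Each term is at least $1/2$, so $r\le3$. If $r\le2$, the sum is at most $2-1/m_1<2-2/|G|$. Hence $r=3$ and

$$\frac1{m_1}+\frac1{m_2}+\frac1{m_3}=1+\frac2{|G|}.$$

This forces $m_1=2$ and $m_2\le3$. If $m_2=2$ then $m_3=|G|/2$, which is excluded. So $m_2=3$ and $m_3=3,4$ or $5$, giving $|G|=12$, $24$ or $60$. A nontrivial solvable group has a nontrivial abelian normal subgroup, so $G$ is nonsolvable, and $G\cong\mathbb A_5$ by (d). ∎

## 3. Proof of Theorem 1 in dimension three

**Proposition 1.** *Let $G\ne1$ act on an acyclic 3-manifold, preserving orientation. If $G$ has no nontrivial abelian normal subgroup, then $G\cong\mathbb A_5$.*

*Proof.* By Lemma 1 and (a), $N(g)$ embeds in ${\rm SO}(3)$ for every $g\ne1$. By Lemma 2, the sets $T\setminus\{1\}$, with $T$ a maximal cyclic subgroup, are blocks and partition $G\setminus\{1\}$. Now apply Lemma 3. ∎

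*Proof of Theorem 1 for $n=3$.* A nonabelian simple group preserves orientation, so the last assertion follows from Proposition 1.

If $G$ fixes a point, (a) gives the required embedding. Suppose that it does not. Then $G^+\ne1$, since a group of order at most two fixes a point by (b). Lemma 1 and Proposition 1 now give $G^+\cong\mathbb A_5\subset{\rm SO}(3)$, which settles the orientation-preserving case.

Suppose that $|G:G^+|=2$. The centralizer of $G^+$ in $G$ meets $G^+$ trivially. If this centralizer is nontrivial, then $G\cong\mathbb A_5\times\mathbb Z_2\subset{\rm O}(3)$. If it is trivial, then $G\cong{\rm Aut}(\mathbb A_5)\cong\mathbb S_5$.

It remains to exclude $\mathbb S_5$. A 5-cycle $g$ is conjugate to $g^2$ in $N(g)$, and $N(g)$ embeds in ${\rm O}(3)$ by Lemma 1. This is impossible, since a rotation of order five and its square have different traces. ∎

## 4. Proof of Theorem 1 in dimension four

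Identify $\mathbb R^4$ with the quaternions. Every element of ${\rm SO}(4)$ has the form $v\mapsto avb^{-1}$, for unit quaternions $a,b$ which are unique up to a common sign (see [DV]). Sending this element to $\pm b$ gives an exact sequence

$$1\to S^3\to{\rm SO}(4)\to S^3/\{\pm1\}\cong{\rm SO}(3)\to1,$$

where the kernel $S^3$ is the group of left multiplications. Elements which commute with a nontrivial left multiplication will form blocks of a new kind, and Lemma 2 will apply to all other elements.

**Proposition 2.** *Let $G\ne1$ act on an acyclic 4-manifold, preserving orientation. If $G$ has no nontrivial abelian normal subgroup, then $G\cong\mathbb A_5$.*

*Proof.* At one point $x$ of each orbit, choose an embedding $G_x\subset{\rm SO}(4)$ as in (a) and put $L_x=G_x\cap S^3$. At the other points of the orbit put $L_{gx}=gL_xg^{-1}$. This is well defined because $L_x$ is normal in $G_x$, and it amounts to transporting the linear chart by $g$. For every point $x$, the quotient $G_x/L_x$ embeds in ${\rm SO}(3)$. Moreover:

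**(1)** *A nontrivial element of $L_x$ has $x$ as its only fixed point.*

Indeed, a power of prime order fixes no nonzero quaternion, so it has $x$ as an isolated fixed point. Its fixed point set is connected by (b).

*Step 1. Each $L_x$ is cyclic of odd order.*

Suppose that $L_x$ contains $z=-1$, and let $g\in G$. The involutions $z$ and $gzg^{-1}$ generate a dihedral group or a group of order two. This group fixes a point by Lemma 1. By (1), the point is both $x$ and $gx$. Hence $G=G_x$, and $z$ is central in $G$, contrary to the hypothesis.

So $L_x$ does not contain $-1$, the only involution of $S^3$. It therefore has odd order and embeds in $S^3/\{\pm1\}\cong{\rm SO}(3)$. By (d) it is cyclic.

*Step 2. The blocks given by the points $x$ with $L_x\ne1$.*

For such a point, let $C_x$ be the centralizer of $L_x$ in $G_x$. Its center contains $L_x$. The cyclic group $L_x$ lies in a circle subgroup of $S^3$, and conjugation by an element of ${\rm SO}(4)$ acts on $S^3$ as $k\mapsto aka^{-1}$, which preserves real parts. Thus each element of $G_x$ sends a generator of $L_x$ to itself or to its inverse, and so

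$$|G_x:C_x|\le2 .$$

An element of $G$ which commutes with a nontrivial element of $L_x$ fixes $x$, by (1). It cannot invert $L_x$, since $L_x$ has odd order. Hence:

**(2)** *An element of $G$ which commutes with a nontrivial element of $L_x$ lies in $C_x$.*

If $g\ne1$ lies in $C_x\cap C_y$, then $N(g)$ contains both $L_x$ and $L_y$. It fixes a point by Lemma 1, so $x=y$ by (1). Hence:

**(3)** *$C_x\cap C_y=1$ whenever $x\ne y$.*

Since $gC_xg^{-1}=C_{gx}$, it follows from (3) that the normalizer of $C_x\setminus\{1\}$ is $G_x$. So the sets $C_x\setminus\{1\}$ are pairwise disjoint blocks, permuted by conjugation. Let $U$ be the union of these blocks and $\{1\}$.

*Step 3. The blocks outside $U$.*

Let $g\in G\setminus U$. By Lemma 1, $N(g)$ fixes a point $x$. By (2), $g$ commutes with no nontrivial element of $L_x$; in particular $\langle g\rangle\cap L_x=1$. The normal subgroups $\langle g\rangle$ and $N(g)\cap L_x$ of $N(g)$ thus intersect trivially, so they commute. This forces $N(g)\cap L_x=1$. Therefore $N(g)$ embeds in $G_x/L_x$, and so in ${\rm SO}(3)$.

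By Lemma 2, $g$ lies in a unique maximal cyclic subgroup $T$, and $|N_G(T):T|\le2$. The sets $T\setminus U$ obtained in this way partition $G\setminus U$ and are permuted by conjugation. Each of them determines its $T$, so its normalizer is $N_G(T)$.

To see that $T\setminus U$ is a block, it remains to show that $T\cap U$ is a subgroup. Suppose that $T\cap C_y\ne1$ for some $y$. Every $t\in T$ centralizes this intersection, so $C_y\cap C_{ty}\ne1$, and $ty=y$ by (3). Thus $T\subset G_y$, and $T\cap C_y$ has index at most two in $T$. The index is exactly two, since $g\notin C_y$. A cyclic group has at most one subgroup of index two, so $T\cap U$ is either trivial or equal to that subgroup.

Steps 2 and 3 give a conjugation-invariant partition of $G\setminus\{1\}$ into blocks. By Lemma 3, $G\cong\mathbb A_5$. ∎

*Proof of Theorem 1 for $n=4$.* The assertion about simple groups follows from Proposition 2. If $G$ fixes a point, (a) gives the required embedding. Otherwise $G^+\ne1$ by (b), and Lemma 1 and Proposition 2 give $G^+\cong\mathbb A_5\subset{\rm SO}(4)$. If $G\ne G^+$, the centralizer argument of Section 3 shows that $G$ is $\mathbb A_5\times\mathbb Z_2$ or $\mathbb S_5$. The first group lies in ${\rm O}(3)\subset{\rm O}(4)$, and the second lies in ${\rm O}(4)$ as the symmetry group of the regular 4-simplex. ∎

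## References

[B] G. Bredon, *Introduction to Compact Transformation Groups.* Academic Press, New York 1972

[BF] R. Brauer, K. A. Fowler, *On groups of even order.* Ann. of Math. 62, 565–583 (1955)

[DV] P. Du Val, *Homographies, Quaternions and Rotations.* Oxford University Press 1964

[E] A. L. Edmonds, *A survey of group actions on 4-manifolds.* arXiv:0907.0454

[GMZ] A. Guazzi, M. Mecchia, B. Zimmermann, *On finite groups acting on acyclic low-dimensional manifolds.* arXiv:0808.0999

[Kl] F. Klein, *Vorlesungen über das Ikosaeder und die Auflösung der Gleichungen vom fünften Grade.* Teubner, Leipzig 1884

[Ko] B. Kolev, *Sous-groupes compacts d'homéomorphismes de la sphère.* arXiv:math/0304106

[KSc] S. Kwasik, R. Schultz, *Finite symmetries of $\mathbb R^4$ and $S^4$.* Preprint, math.ucr.edu/~res/inprogress/fs1a.pdf

[KSu] S. Kwasik, F. Sun, *Topological symmetries of $\mathbb R^3$.* arXiv:1602.05295

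[Su] M. Suzuki, *Group Theory I.* Springer-Verlag 1982
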